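# Exact limits on phonon antibunching in coupled nonlinear mechanical resonators at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal steady-state phonon antibunching of two thermally damped mechanical resonators over all drives, couplings and nonlinearities. A phonon number distribution of one resonator can be approached if and only if its bath generates entropy no faster than the damping rate of the other resonator. No weak-driving approximation is made, and the Hamiltonians that approach the limit are given explicitly. For equal damping rates, the largest single-phonon probability compatible with perfect blockade at zero temperature is 0.782. At small thermal phonon number $n$, the least second-order correlation obeys $\ln[1/g^{(2)}(0)]\simeq\frac12e^{1/n-1}$. Finally, we obtain an exact variational formula for the temperature above which no Hamiltonian sustains antibunching, and show that it lies between $2\hbar\omega_0/k_B$ and $3\hbar\omega_0/k_B$.

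## Introduction

Long-lived mechanical modes can store quantum information and exchange it with many other systems. Such applications need phonon fields with sub-Poissonian statistics. One route is phonon blockade, in which a strong nonlinearity keeps a second phonon out of the resonator [1].

Liew and Savona found that two coupled optical cavities show antibunching even for weak nonlinearity [2], and Bamba *et al.* traced this to destructive interference [3]. Lemonde *et al.* showed that the resulting states are essentially Gaussian [4]. A Gaussian state with small effective thermal occupation $n_{\rm eff}$ cannot go below $g^{(2)}(0)\simeq8\sqrt{n_{\rm eff}}$. Non-Gaussian blockade at weak nonlinearity was later proposed by Lingenfelter *et al.* [5]. Recently, Lu and Lü obtained bright blockade that improves as the observed mode is made less lossy than its partner [6].

For mechanical resonators, thermal noise is the main obstacle. Guan *et al.* studied a linear resonator coupled to a Duffing resonator with equal damping [7]. They derived an optimal condition for weak driving and strong coupling. For the parameters they plot, antibunching disappears near $T=0.043T_0$, where $T_0=\hbar\omega_0/k_B$. With two drives, Sarma and Sarma extended it to a thermal phonon number of about 0.02 [8].

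Each of these results concerns one family of Hamiltonians or states, so they do not say how much of the fragility is unavoidable. The theory of stabilizable states leaves the Hamiltonian free [9,10]. However, it tests the full density matrix, with one condition for each eigenvalue, and does not directly give the possible statistics of one resonator.

Here we keep the baths and the observable of Ref. [7] and optimize over every Hamiltonian. The answer is a single necessary and sufficient inequality for the phonon distribution. From it we derive the brightest perfect blockade, the least correlation at low temperature, and the critical temperature.

## Model

Two resonators of frequency $\omega_0$ have annihilation operators $b_1,b_2$ and damping rates $\gamma_1,\gamma_2>0$. In the rotating frame ($\hbar=1$),

$$
\dot\rho=-i[H,\rho]+\sum_{a=1,2}\gamma_a\big\{(n+1)D[b_a]+nD[b_a^\dagger]\big\}\rho . \tag{1}
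$$

Here $D[A]\rho=A\rho A^\dagger-\frac12\{A^\dagger A,\rho\}$ and $n=(e^{T_0/T}-1)^{-1}$. We write

$$
r=\gamma_2/\gamma_1,\qquad q=n/(n+1).
$$

The model of Ref. [7] has $r=1$ and

$$
H=\Delta(b_1^\dagger b_1+b_2^\dagger b_2)+J(b_1^\dagger b_2+b_2^\dagger b_1)+F(b_1^\dagger+b_1)+Ub_2^{\dagger2}b_2^2 . \tag{2}
$$

We allow any time-independent self-adjoint $H$. By a steady state we mean a stationary solution of Eq. (1) with finite mean phonon numbers and finite $\mathrm{Tr}(\rho|H|)$.

Let $|m,k\rangle$ be the Fock states and $\rho_{mk}$ their populations. Resonator 1 has distribution $P_m=\sum_k\rho_{mk}$, mean $\mu=\langle m\rangle$, and correlation

$$
g\equiv g^{(2)}(0)=\frac{\langle m(m-1)\rangle}{\mu^2}.
$$

As in Ref. [7], antibunching means $g<1$.

## Results for Phonon Antibunching

### Optimal condition

Bath 1 increases the Shannon entropy of $P$ at the rate $\gamma_1\sigma(P)$, where

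$$
\sigma(P)=\sum_{m\ge1}m\,[(n+1)P_m-nP_{m-1}]\ln\frac{P_m}{P_{m-1}} . \tag{3}
$$

Our main result holds for all $n\ge0$ and $r>0$.

**Theorem.** *(a) Every steady state of every Hamiltonian satisfies*

$$
\sigma(P)\le r. \tag{4}
$$

*(b) Let $P$ have a finite second moment and satisfy Eq. (4). Then there is a sequence of finite-rank Hamiltonians whose steady-state distributions converge to $P$, together with their first two moments.*

The infimum of $g$ over all Hamiltonians is therefore

$$
g_{\min}=\inf\{g(P):\sigma(P)\le r\}. \tag{5}
$$

For the proof, put $\phi(x,y)=x\ln(x/y)-x+y\ge0$ and

$$
\begin{aligned}
\eta(x,y)&=(n+1)\phi(x,y)+n\phi(y,x)\\
&=[(n+1)x-ny]\ln\frac xy+y-x\\
&=\int_0^1\frac{(n+1-s)(x-y)^2}{sx+(1-s)y}\,ds .
\end{aligned}\tag{6}
$$

The last line follows from Taylor's formula for $\phi$. It shows that $\eta$ is jointly convex, and it defines $\eta$ when one argument vanishes. We set $\eta(0,0)=0$. Since $\sum_m m(P_{m-1}-P_m)=1$,

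$$
1+\sigma(P)=\sum_{m\ge1}m\,\eta(P_m,P_{m-1}). \tag{7}
$$

Hence $\sigma$ is convex.

**Necessity.** This part combines two known ideas: damping removes entropy no faster than the damping rate [11], and quasi-entropies decrease under coarse graining [12]. We derive both in the form needed.

Write a steady state as $\rho=\sum_i\lambda_i|i\rangle\langle i|$ and define

$$
W_{ij}=\sum_a\gamma_a\big[(n+1)|\langle i|b_a|j\rangle|^2+n|\langle j|b_a|i\rangle|^2\big].
$$

The Hamiltonian drops out of the diagonal elements of Eq. (1) in this basis. For $\lambda_i>0$ this leaves

$$
\sum_jW_{ij}\lambda_j=\lambda_i\sum_jW_{ji}.
$$

Both $\sum_{ij}W_{ij}\lambda_j$ and $\sum_{ij}W_{ij}\lambda_i$ are finite, because the mean phonon numbers are finite. Summing the balance equations shows that no probability flows into the kernel of $\rho$. It also follows that $\sum_{ij}W_{ij}\lambda_j(f_i-f_j)=0$ for every bounded sequence $f$.

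Take $f_i=\min(-\ln\lambda_i,c)$ and let $c\to\infty$. The positive terms increase with $c$. The negative terms are bounded in modulus by $W_{ij}\lambda_j\ln(\lambda_i/\lambda_j)\le W_{ij}\lambda_i$. Monotone and dominated convergence give

$$
\sum_{ij}W_{ij}\lambda_j\ln(\lambda_j/\lambda_i)=0 .
$$

The commutator $[b_a,b_a^\dagger]=1$ implies $\sum_{ij}|\langle i|b_a|j\rangle|^2(\lambda_i-\lambda_j)=1$. Therefore

$$
\gamma_1I_1+\gamma_2I_2=\gamma_1+\gamma_2,\qquad I_a=\sum_{ij}|\langle i|b_a|j\rangle|^2\eta(\lambda_j,\lambda_i). \tag{8}
$$

Since $I_2\ge0$, we have $I_1\le1+r$.

It remains to show that $I_1\ge1+\sigma(P)$. Fix $s\in(0,1)$ and put $y_{ij}=s\lambda_j+(1-s)\lambda_i$. For any bounded operator $X$, completing the square in each matrix element gives

$$
\sum_{ij}\frac{|\langle i|b_1|j\rangle|^2(\lambda_j-\lambda_i)^2}{y_{ij}}
\ge2\,\mathrm{Re}\langle X^\dagger b_1-b_1X^\dagger\rangle-\langle sX^\dagger X+(1-s)XX^\dagger\rangle .
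$$

Choose the finite sum $X=\sum_m c_m\sqrt m\,|m-1\rangle\langle m|$ on resonator 1, with real $c_m$. The right side becomes

$$
\sum_m m\big\{2c_m(P_m-P_{m-1})-c_m^2[sP_m+(1-s)P_{m-1}]\big\}.
$$

Its supremum over the $c_m$ is

$$
\sum_m \frac{m(P_m-P_{m-1})^2}{sP_m+(1-s)P_{m-1}} .
$$

Integrating against $(n+1-s)\,ds$ and using Eqs. (6) and (7) gives $I_1\ge1+\sigma(P)$. This proves (a).

**Sufficiency.** We use resonator 2 as a memory that absorbs entropy from resonator 1 and is erased by its own damping. The idea is related to correlated catalysis [13], and representing rational probabilities by uniform blocks is a standard device [14]. Here the memory must be a thermally damped oscillator, and the process must be stationary.

*Step 1: the target.* The thermal distribution has $\sigma=0$. By convexity, an arbitrarily small admixture of it makes $\sigma(P)<r$.

Finite $\sigma$ implies that $P$ has no gaps in its support and that $P_0>0$. Truncate $P$ at a large $M$, or at the top of its support if that is finite. After normalizing and perturbing slightly, we obtain

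$$
p_m=N_m/N\quad(0\le m\le M),\qquad N=\sum_{m=0}^M N_m,
$$

with positive integers $N_m$ and $\sigma_M(p)<r$. Here $\sigma_M$ denotes the first $M$ terms of Eq. (3). The case $M=0$ is realized by $H=0$, so we assume $M\ge1$.

Continue $p$ by $p_{m+1}=qp_m$ for $m\ge M$, and set $\tilde P=p/(1+np_M)$. Since $M^2P_M\to0$, the distribution $\tilde P$ approximates $P$ and its first two moments as closely as we wish. It is thus enough to approach $\tilde P$.

*Step 2: the Hamiltonian.* Define the blocks

$$
\mathcal B_\ell=\{|m,k\rangle:\ m\le M,\ \ \ell N_m\le k<(\ell+1)N_m\}.
$$

Each block contains $N$ states, and exactly $N_m$ of them have $m$ phonons in resonator 1. Let $S_\ell$ permute the states of $\mathcal B_\ell$ in a single cycle and annihilate all other Fock states. We take

$$
H=\Lambda\sum_{\ell=0}^{L-1}\big(e^{i\pi/2N}S_\ell+\text{h.c.}\big). \tag{9}
$$

Below, "block" means one of these $L$ blocks.

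Because $H$ has finite rank, solutions of Eq. (1) that start in the vacuum have bounded mean phonon numbers. The limit points of their time averages are steady states. The following estimates apply to every steady state.

Within a block, the eigenvalues $2\Lambda\cos(\pi/2N+2\pi j/N)$ are distinct. The eigenvectors are Fourier vectors, whose components all have modulus $N^{-1/2}$. Matrix elements of the dissipative terms within a block are bounded independently of $\Lambda$. Stationarity then makes the coherences between these eigenvectors $O(1/\Lambda)$. Hence

$$
\rho_{mk}=w_\ell/N+O(1/\Lambda)\quad\text{on }\mathcal B_\ell, \tag{10}
$$

where $w_\ell$ is the weight of the block. The constants in $O(1/\Lambda)$ may depend on $L$.

Any bounded function $V(m,k)$ that is constant on each block commutes with $H$. It therefore satisfies the exact identity

$$
\sum_{m,k}\rho_{mk}\,(GV)(m,k)=0. \tag{11}
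$$

Here $G$ generates the jumps $m\to m-1$ and $m\to m+1$ at rates $\gamma_1(n+1)m$ and $\gamma_1n(m+1)$, and the corresponding jumps of $k$ with $\gamma_2$.

Taking step functions for $V$ shows that the steady state obeys $P_{m+1}=qP_m$ for $m\ge M$. Likewise, the distribution of $k$ is geometric with ratio $q$ from $K=L\max N_m$ onwards. In particular,

$$
\mathrm{Prob}(k\ge2K)\le q^K. \tag{12}
$$

*Step 3: escape from the blocks.* We must show that states with $m\le M$ outside the blocks carry little weight. Set $N_m=N_M$ for $m>M$. Define $z=\ell$ on $\mathcal B_\ell$, and $z=k/N_m$ on states outside the blocks. The states in question have $z\ge L$.

Consider

$$
\kappa(\alpha)=\sum_{m=1}^Mm\Big\{(n+1)p_m\Big[\Big(\frac{p_m}{p_{m-1}}\Big)^{\alpha}-1\Big]+np_{m-1}\Big[\Big(\frac{p_{m-1}}{p_m}\Big)^{\alpha}-1\Big]\Big\}-\alpha r .
$$

We have $\kappa(0)=0$ and $\kappa'(0)=\sigma_M(p)-r<0$. Fix $\alpha\in(0,1)$ with $\kappa(\alpha)<0$.

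Put $\beta=4(2n+1)(M+1)/r$. For $m\le M$, the total rate of jumps of $m$ is then at most $\gamma_2\beta/4$.

Take $L\ge4n+3$ and $V=\Phi(z)$. Here $\Phi(z)=(1+z)^\alpha$ for $z\le L$, and $\Phi$ is continued by

$$
\Phi'(z)=\alpha(1+L)^{\alpha+\beta}(1+z)^{-1-\beta},\qquad z\ge L .
$$

This function is bounded, increasing and concave. It satisfies $\Phi(z)\le(1+z)^\alpha$ and $\Phi'\le1$.

First average $GV$ uniformly over $\mathcal B_\ell$. Jumps of $k$ change $z$ only at the edges of the block. They lower it by one at the average rate $\gamma_2(n+1)\ell$ and raise it by one at the average rate $\gamma_2n(\ell+1)$. By concavity, they contribute at most

$$
\gamma_2\Phi'(\ell)(n-\ell)\le-\alpha\gamma_2(1+\ell)^\alpha+\gamma_2(n+1).
$$

A jump $m\to m'$ leads to $z'\le(1+\ell)N_m/N_{m'}$, so that

$$
\Phi(z')\le1+(1+\ell)^\alpha(N_m/N_{m'})^\alpha .
$$

Adding the two contributions gives

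$$
\overline{GV}\le\gamma_1\kappa(\alpha)(1+\ell)^\alpha+C\le C,\qquad C=\gamma_2(n+1+\beta/4). \tag{13}
$$

The constant $C$ does not depend on $L$.

Next consider a state outside the blocks. A jump $k\to k\pm1$ leads to $z'\le z\pm1/N_m$, so these jumps contribute at most $\gamma_2\Phi'(z)(n-z)$. For $m>M$, jumps of $m$ never increase $z$. For $m\le M$ we have $z\ge L$, and each jump of $m$ increases $V$ by at most

$$
\Phi(\infty)-\Phi(z)=(1+z)\Phi'(z)/\beta .
$$

Using $n+1\le(1+L)/4$, we obtain

$$
GV\le-\tfrac12\gamma_2(1+z)\Phi'(z)\quad(z\ge L). \tag{14}
$$

The remaining states have $m>M$ and $z<L$, and they satisfy $GV\le\gamma_2n\le C$.

Inserting these bounds and Eq. (10) into Eq. (11) gives

$$
\sum_{z\ge L}\rho_{mk}(1+z)\Phi'(z)\le2C/\gamma_2+O(1/\Lambda).
$$

Let $R=\max N_m/\min N_m$. For $z\ge L$ and $k<2K$, we have $1+z\le2R(1+L)$. Hence $(1+z)\Phi'(z)\ge\alpha(1+L)^\alpha(2R)^{-\beta}$ on these states. Together with Eq. (12), this yields

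$$
\mathrm{Prob}(z\ge L)\le\frac{(2R)^\beta\,[2C/\gamma_2+O(1/\Lambda)]}{\alpha(1+L)^\alpha}+q^K . \tag{15}
$$

The right side vanishes when first $\Lambda\to\infty$ and then $L\to\infty$.

By Eq. (10), the steady state then has $P_m=p_m\sum_\ell w_\ell+o(1)$ for $m\le M$. Its tail is exactly geometric, so normalization forces $\sum_\ell w_\ell\to1/(1+np_M)$. The distribution and all its moments converge to those of $\tilde P$. This proves (b).

### Zero temperature case

Perfect blockade, $g=0$, requires $P_0=1-\mu$ and $P_1=\mu$. At $n=0$, Eq. (4) becomes

$$
\mu\ln\frac{\mu}{1-\mu}\le r. \tag{16}
$$

Let $\mu_*$ be the root of the corresponding equality. No Hamiltonian gives perfect blockade with $\mu>\mu_*$. Conversely, Eq. (9) with $M=1$ gives exactly $g=0$, with $\mu$ arbitrarily close to $\mu_*$.

For equal damping, $\mu_*=0.782$. As $r\to0$, we recover the value $1/2$ of a saturated two-level system. For large $r$, the least single-phonon infidelity under perfect blockade is $1-\mu_*\simeq e^{-r}$.

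### Finite temperature case

We first evaluate Eq. (5) at low temperature. For fixed $r$,

$$
\ln\frac1{g_{\min}}=\frac12\,e^{r/n-1}+O(n^{-2}),\qquad n\to0. \tag{17}
$$

The optimum is thus doubly exponentially small in $1/n$, whereas the Gaussian limit [4] is a power of the thermal occupation.

To attain this value, set $x=r/n-1$ and $y=e^x/2$. Choose

$$
P_1=e^{-x},\qquad P_2=e^{-x-y},\qquad P_{m+1}=qP_m\quad(m\ge2),
$$

and fix $P_0$ by normalization. For small $n$ we have $P_0\ge P_1$. Only two terms of Eq. (3) survive, and $\sigma\le nx+2nP_1y=r$.

Since $\langle m(m-1)\rangle=2(n+1)^3P_2$ and $\mu\ge P_1$,

$$
g_{\min}\le2(n+1)^3\exp\!\Big(\frac rn-1-\frac12e^{r/n-1}\Big). \tag{18}
$$

For $r=1$ and $n=0.2$, or $T=0.56T_0$, this gives $g_{\min}<3\times10^{-10}$.

For the converse, suppose $g\le1/4$ and write $\xi=\ln(1/g)$. Positivity of the variance gives $\mu\le1/(1-g)\le4/3$. Consequently,

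$$
P_1\ge\mu-g\mu^2\ge2\mu/3,\qquad P_2\le g\mu^2/2\le gP_1,\qquad P_0\ge1-\mu .
$$

It follows that $\phi(P_1,P_2)\ge P_1(\xi-1)$ and $\phi(P_2,P_1)\ge P_1\phi(g,1)$. Keeping the first two terms of Eq. (7), we find

$$
\eta(P_1,P_0)+2P_1\big[n(\xi-1)+\phi(g,1)\big]\le1+r. \tag{19}
$$

Now write $P_1=e^{-x}$ with $x$ arbitrary. If $x\le r/2n$, Eq. (19) gives $\xi\le1+(1+r)e^{r/2n}/2n$. For small $n$ this is below $\frac12e^{r/n-1}$.

If $x>r/2n$, then $P_0=1-O(e^{-x})$ and $\eta(P_1,P_0)=1+nx+O(xe^{-x})$. Equation (19) forces $x=O(1/n)$ and

$$
\xi\le\tfrac12(r/n-x)e^x+O(n^{-2}).
$$

The first term is largest at $x=r/n-1$. Together with Eq. (18), this proves Eq. (17).

The optimal field is dim, so we also give the result at fixed brightness. Let $g_{\min}(\mu)$ be the infimum in Eq. (5) at a fixed mean $0<\mu<\mu_*$. Then

$$
\lim_{n\to0}n\ln\frac1{g_{\min}(\mu)}=c(\mu)\equiv\frac{r-\mu\ln[\mu/(1-\mu)]}{2\mu}. \tag{20}
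$$

Indeed, when $g\to0$ we have $P_1\to\mu$, $P_0\to1-\mu$ and $\phi(g,1)\to1$. Equation (19) then gives $\limsup n\xi\le c(\mu)$.

Conversely, take $P_2=e^{-c'/n}$ with $0<c'<c(\mu)$, followed by a geometric tail of ratio $q$. Fix $P_0$ and $P_1$ by the normalization and the mean. Then $n\xi\to c'$, while

$$
\sigma\to\mu\ln[\mu/(1-\mu)]+2\mu c'<r .
$$

This proves Eq. (20).

As an example, take $r=1$, $n=0.1$ and $(N_0,N_1,N_2)=(5000,5000,1)$. Then $\sigma_2(p)=0.85<1$, and Eq. (9) approaches $\mu=0.50$ with $g=1.1\times10^{-3}$. For comparison, the formulas of Ref. [4] give a least value of $g=0.89$ for Gaussian states with $n_{\rm eff}=0.1$.

Next we determine where antibunching ends. Write $\sigma=nA-B$, with

$$
A=\sum_m m(P_m-P_{m-1})\ln\frac{P_m}{P_{m-1}}>0,\qquad B=\sum_m mP_m\ln\frac{P_{m-1}}{P_m}.
$$

By the theorem, antibunching is possible for $n<n_c$ and impossible for $n>n_c$, where

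$$
n_c=\sup_{g(P)<1,\ A(P)<\infty}\frac{r+B(P)}{A(P)} . \tag{21}
$$

This formula is exact. We have not evaluated the supremum in closed form, but we prove

$$
\frac{r+0.569}{0.977}\le n_c\le1.35\,(1+r). \tag{22}
$$

For equal damping we prove the sharper bounds

$$
1.60<n_c\le2.52,\qquad\text{that is,}\qquad2.05\,T_0<T_c<3\,T_0. \tag{23}
$$

For the lower bounds, take the Poisson distribution with mean 2. It has

$$
B=2\Big\langle\ln\frac{m+1}2\Big\rangle=0.5697,\qquad A=\Big\langle(m-1)\ln\frac{m+1}2\Big\rangle=0.9765 .
$$

A small admixture of the two-phonon Fock state preserves the mean and lowers the variance. It makes $g<1$ and changes $A$ and $B$ arbitrarily little.

For the upper bounds, suppose $g\le1$, so that $\langle m^2\rangle\le\mu(\mu+1)$. Since $\eta$ is convex and homogeneous, it lies above each of its tangent planes. For every $t>0$,

$$
\eta(x,y)\ge x\,[(n+1)\ln t+n(1-1/t)]+y\,[(n+1)(1-t)-n\ln t].
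$$

Using $t=\mu/m$ in the $m$th term of Eq. (7) gives

$$
\sigma\ge n\big[\langle h(m)\rangle-\ln\mu\big]-\langle m\ln(m/\mu)\rangle, \tag{24}
$$

where

$$
h(m)=(m+1)\ln(m+1)-m\ln m=1+\int_0^1\ln(m+s)\,ds .
$$

The function $h(m)/m=\int_0^1\!\int_0^1(s+tm)^{-1}ds\,dt$ is convex and decreasing. The probability distribution $mP_m/\mu$ has mean at most $u=\mu+1$. Jensen's inequality for this distribution gives

$$
\langle h\rangle\ge\frac{\mu\,h(u)}{u},\qquad\langle m\ln(m/\mu)\rangle\le\mu\ln\frac u\mu\le1-\frac1{2u}.
$$

Concavity of the logarithm gives $h(u)\le1+\ln(u+\frac12)$. The inequality $\ln(a/b)\ge2(a-b)/(a+b)$ for $a\ge b$ gives $\ln[(u+s)/\mu]\ge(1+s)/u$, and hence $h(u)-\ln\mu\ge1+3/(2u)$. Substitution in Eq. (24) yields

$$
\sigma\ge n-1-\frac{n\ln(u+\frac12)-(n+1)/2}{u}. \tag{25}
$$

The tangent bound $\ln(u+\frac12)\le u/3.9+0.49$ now gives $\sigma\ge29n/39-1$. This proves Eq. (22).

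At $n=2.52$, the tangent bound $\ln(u+\frac12)\le u/4.9+0.692$ gives $\sigma>1.005$. This violates Eq. (4) for $r=1$ and proves Eq. (23).

Finally, we discuss the experimental meaning of these results. The bounds apply to the Duffing system of Eq. (2) for every $\Delta$, $J$, $F$ and $U$. With the estimate $T_0\approx196$ mK of Ref. [7], no choice of these parameters, and no other Hamiltonian, gives steady antibunching above 0.59 K. With a suitable interaction and the same baths, antibunching survives at 0.40 K.

The interaction in Eq. (9) is strongly nonlinear and uses highly excited states of resonator 2. Its block size $N$ is at least the ratio of the largest to the smallest $p_m$. Like Eq. (1) itself, it presumes that the rotating-frame rates are small compared with $\omega_0$. It establishes that the limit is exact, but it is not a device proposal. We do not claim that the Hamiltonian (2) reaches the limit.

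## Conclusion

We have characterized, up to arbitrarily small errors, all steady phonon distributions of a resonator coupled to a second damped resonator. The only constraint is $\sigma(P)\le\gamma_2/\gamma_1$. It fixes the brightest perfect blockade at zero temperature, the leading behavior of the least correlation at low temperature, and the critical temperature.

For equal damping, antibunching can persist above $2T_0$ but never at $3T_0$. The much lower temperatures found in interference-based schemes therefore reflect the chosen Hamiltonians and are not imposed by the baths. How closely low-order nonlinearities can approach these limits remains open.
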